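\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dG}{d\Gamma}

\begin{document}

\title[A short proof of the pair excitation approximation]
{A short proof of the pair excitation approximation for interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
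Grillakis and Machedon proved that their coupled equations for a condensate
$\phi$ and a pair excitation function $k$ approximate the Fock space evolution
of Bosons with interaction $N^{3\beta-1}v(N^\beta x)$, for
$\frac13<\beta<\frac23$, locally in time and with error $O(N^{-1/6})$.
We give a short, self-contained proof. It uses one weighted $L^2$ estimate for
the free Schr\"odinger group and the fact that $H^2(\R^3)$ is an algebra.
It needs no $X^{s,b}$ spaces, collapsing estimates, fractional derivatives or
endpoint Strichartz estimates. The argument gives the error
$O(N^{-(1-\beta)/2})$ for every $0<\beta<1$, under weaker hypotheses on the data
and the potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the many-Boson Schr\"odinger equation
\begin{equation}\label{schr}
i\partial_t\psi=\Big(-\sum_j\Delta_{x_j}+\frac1N\sum_{i<j}v_N(x_i-x_j)\Big)\psi,
\qquad v_N(x)=N^{3\beta}v(N^\beta x),
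\end{equation}
where $x_j\in\R^3$, $0<\beta<1$, and the pair potential $v$ is an even,
non-negative Schwartz function. For large $N$ one would like to describe the
solution, in norm, by two functions: a condensate $\phi(t,x)$ and a pair
excitation function $k(t,x,y)$.

The Fock space approach to this question goes back to Hepp \cite{He} and to
Ginibre and Velo \cite{GV}, and was made quantitative by Rodnianski and Schlein
\cite{RS}. The approximation used below is due to Grillakis, Machedon and
Margetis \cite{GMM}. With uncoupled equations for $\phi$ and $k$, it was justified
for $\beta<\frac13$ in \cite{GM1}. The coupled equations, of
Hartree--Fock--Bogoliubov type, appear in \cite{GMb} and independently in
\cite{BBCFS}. The main theorem of \cite{GM2} states that they give a Fock space
approximation for $\frac13<\beta<\frac23$, on a time interval independent of $N$.
Its proof rests on a low regularity theory for these equations, built from
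$X^{s,b}$ spaces and space-time collapsing estimates.

Later work extended the result by developing that theory further. The estimates
for the equations were carried to $\beta<1$ in \cite{GM3}, and to large times in
\cite{CGMZ,CDGMZ}; see \cite{Hu} for $\beta=1$. Using \cite{GM3} and \cite{CGMZ},
Chong and Zhao \cite{CZ} obtained the Fock space error $C(t)N^{-(1-\beta)/2}$ for
all $\beta<1$ and all times. Boccato, Cenatiempo and Schlein \cite{BCS} had
treated $\beta<1$ with a different approximating state.

Our aim is to prove the theorem of \cite{GM2} without any low regularity theory.
The range of $\beta$ and the rate that we reach are already in \cite{CZ}, so the
contribution is the proof. Section \ref{guide} explains what makes it short and
which of its ideas come from earlier work. No estimate from the papers above is
used.

\section{Background and statement of the main result}\label{background}

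Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and
operators $a_x$, $a_x^*$ satisfying $[a_x,a_y^*]=\delta(x-y)$. Let $\F_{\le n}$ be
the subspace of vectors with at most $n$ particles, and let
$\dG(\omega)=\int\omega(x,y)a_x^*a_y\,dxdy$. With $V=v_N/N$, the Hamiltonian of
\eqref{schr} is
\[
\HH=\dG(-\Delta)+\frac12\int V(x-y)\,a_x^*a_y^*a_ya_x\,dxdy .
\]
(The operator $\mathcal H$ of \cite{GM2} is $-\HH$.) For a function $\phi$ and a
symmetric kernel $k$, put
\begin{gather*}
\A(\phi)=\int\big(\bar\phi(x)a_x-\phi(x)a_x^*\big)dx,\\
\B(k)=\frac12\int\big(\bar k(x,y)a_xa_y-k(x,y)a_x^*a_y^*\big)dxdy,\qquad
\M=e^{-\sqrt N\A(\phi)}e^{-\B(k)} .
\end{gather*}

We identify kernels with operators, so $GG'$ is a composition, while $V\cdot G$
is the kernel $V(x-y)G(x,y)$. A bar denotes complex conjugation of the kernel.
The symbol $\|\cdot\|$ is the norm of $L^2$ or $\F$; for kernels it is the
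Hilbert--Schmidt norm. Set
\begin{gather*}
u=\sh(k)=k+\tfrac1{3!}k\bar kk+\cdots,\qquad
c=\overline{\ch(k)}=1+\tfrac1{2!}k\bar k+\cdots,\\
\alpha=cu=\tfrac12\sh(2k),\qquad \gamma=u\bar u=uu^* .
\end{gather*}
The kernels $u$ and $\alpha$ are symmetric, and the power series give
\begin{equation}\label{identities}
c=c^*\ge1,\qquad cu=u\bar c,\qquad c^2=1+\gamma,\qquad
\alpha\bar\alpha=\gamma+\gamma^2 .
\end{equation}
The unitary operator $\M$ acts by
\begin{equation}\label{conj}
\M^*a_x\M=\sqrt N\phi(x)+b_x,\qquad
b_x=\int\big(c(x,z)a_z+u(x,z)a_z^*\big)dz .
\end{equation}

For a kernel $G$, let $\rho_G(x)=G(x,x)$ and $F(G)=V*\rho_G+V\cdot G$, where the
first term is a multiplication operator. Define
\[
U=F(N\phi\otimes\bar\phi+\gamma),\qquad h=-\Delta+U,\qquad
K=V\cdot(N\phi\otimes\phi+\alpha).
\]
The coupled equations are
\begin{subequations}\label{hfb}
\begin{align}
i\partial_t\phi&=-\Delta\phi+F(\gamma)\phi+K\bar\phi,\label{eqphi}\\
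i\partial_t\alpha&=h\alpha+\alpha\bar h+K+K\bar\gamma+\gamma K,\label{eqalpha}\\
i\partial_t\gamma&=[h,\gamma]+K\bar\alpha-\alpha\bar K.\label{eqgamma}
\end{align}
\end{subequations}
These are the equations for $\phi$, $\sh(2k)=2\alpha$ and
$\overline{\ch(2k)}=1+2\gamma$ in Section 2 of \cite{GM2}. In the notation used
there, $K=v_N\Lambda$ and $h=\tilde g_N^T$, with
$\Lambda=\phi\otimes\phi+\alpha/N$ and $\Gamma=\bar\phi\otimes\phi+\bar\gamma/N$.
We write $\nabla_{x+y}=\nabla_x+\nabla_y$.

\begin{theorem}\label{main}
Let $0<\beta<1$. Let $\phi$, $k$ solve \eqref{hfb}, with smooth initial data
which may depend on $N$ and satisfy
\begin{equation}\label{data}
\|\phi(0)\|_{H^2}+\sum_{j=0}^2\|\nabla_{x+y}^j\sh(k(0))\|\le C_0 .
\end{equation}
There are constants $T_0>0$ and $C$, depending only on $v$, $\beta$ and $C_0$,
and a real function $\chi=\chi_N$, such that for $0\le t\le T_0$
\[
\big\|e^{-it\HH}\M(0)\Omega-e^{i\chi(t)}\M(t)\Omega\big\|\le CN^{-(1-\beta)/2}.
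\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{GM2}. The hypotheses made there include
\eqref{data}, and $(1-\beta)/2>1/6$ when $\beta<2/3$. We do not need the
assumptions on $\hat v$, on $\Lambda(0)$ and $\Gamma(0)$, or on time derivatives
at $t=0$. In particular, $k(0)=0$ is allowed.
\end{remark}

\begin{remark}\label{smooth}
Smooth means belonging to every $H^s$, with no uniformity in $N$. This property
serves only to justify computations, and it persists in time. Indeed,
\eqref{hfb} conserves $N\|\phi\|^2+\tr\gamma$, which for fixed $N$ controls
$\|\phi\|$, $\|\alpha\|$, $\|\gamma\|$ and $\|\rho_\gamma\|_{L^1}$. Since $V$ is
a Schwartz function, the non-linear terms are then bounded in $H^s$ by $C_{N,s}$
times the $H^s$ norm of $(\phi,\alpha,\gamma)$. Inverting $2\alpha=\sh(2k)$ gives
$k=\alpha+\alpha Z\alpha$ with $Z$ bounded, so $k$ is smooth as well.

As usual, identities in Fock space are computed on vectors with finitely many
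components, all of them smooth. On such vectors $\M(t)$ is differentiable and
takes values in the domain of $\HH$.
\end{remark}

\begin{remark}
We do not recover the $H^{1/2+}$ estimates of \cite{GM2,GM3}, which are of
independent interest, and we do not consider large times.
\end{remark}

\section{Guide to the proof}\label{guide}

From now on
\begin{equation}\label{scales}
\begin{gathered}
\varepsilon=N^{-(1-\beta)/2},\qquad w(x)=N^\beta\sqrt{v(N^\beta x)},\qquad
V=\varepsilon^2w^2,\\
\|w\|_{L^\infty}\lesssim N^\beta,\qquad \|w\|\lesssim N^{-\beta/2},\qquad
\|V\|_{L^1}\lesssim N^{-1}.
\end{gathered}
\end{equation}
Implicit constants depend only on $v$, $\beta$, $C_0$ and any indicated subscript.

The main observation is that most norms of the pair excitation function need not
be bounded uniformly in $N$. Apart from bounds on the coefficients $\phi$, $U$,
$K$, the Fock space argument requires only
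\begin{equation}\label{goal}
\|\rho_\gamma\|_{L^1}\lesssim1,\qquad\|\rho_\gamma\|_{L^\infty}\lesssim N^\beta .
\end{equation}
The second quantity is always multiplied by $\|V\|_{L^1}$, and
$N^{\beta-1}=\varepsilon^2$. We may therefore let $\nabla_{x+y}^2\alpha$ and
$\nabla_{x+y}^2\gamma$ be as large as $N^{\beta/2}$ in $L^2$. This is exactly
what Kato's smoothing estimate, with weight $w$, gives for the singular source
$v_N\cdot(\phi\otimes\phi)$ in \eqref{eqalpha}. The non-linear estimates then
close in one step, with no derivatives in $x-y$ or in $t$ (Section
\ref{nonlinear}). No collapsing estimate is needed, because the identity
$\gamma=\alpha\bar\alpha-\gamma^2$ controls $\gamma$ on the diagonal. The first
bound in \eqref{goal} is afterwards a linear $L^2$ estimate (Section \ref{shest}).

The Fock space part is shortened in two ways. We find the quadratic part of the
reduced Hamiltonian from one commutator, without computing it (Section
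\ref{reduced}). We also bound all its cubic and quartic terms at once, as
quadratic forms with the same weight $w$ (Section \ref{cubic}).

Several ideas are taken from \cite{GM2} and its predecessors: the reduced
Hamiltonian and its Wick ordering, the derivatives $\nabla_{x+y}$, the use of a
time derivative to handle the singular source in $L^2$, and the finite iteration
of Section \ref{error}. The condensate and pair parts are also estimated
separately in \cite{CDGMZ}. Lemma \ref{smoothing} is a smoothing estimate in the
sense of Kato \cite{Ka}. Its proof, by cases according to how two pairs of
particles meet, follows Iorio and O'Carroll \cite{IO}; see also \cite{Ya}.

\section{Estimates}\label{estimates}

For a pair $P=\{i,j\}\subset\{1,\dots,n\}$, let $w_P$ be multiplication by
$w(x_i-x_j)$ on $L^2(\R^{3n})$. On a time interval $[0,T]$ with $T\le1$, define
\[
J=1+\sum_Pw_P,\qquad
\|\psi\|_S=\|\psi\|_{L^\infty_tL^2}+\|J\psi\|_{L^2_tL^2}.
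\]
We use the same notation on $\F_{\le n}$, where $J$ acts on each component.

\begin{lemma}\label{smoothing}
If $i\partial_t\psi+\Delta\psi=f+Jg$ on $[0,T]\times\R^{3n}$, then
\[
\|\psi\|_S\lesssim_n\|\psi(0)\|+\|f\|_{L^1_tL^2}+\|g\|_{L^2_tL^2}.
\]
\end{lemma}

\begin{proof}
We first show that, if $P\cap Q\neq\emptyset$,
\begin{equation}\label{disp}
\|w_Pe^{it\Delta}w_Q\|_{\op}\lesssim\min\big(N^{2\beta},\,N^{-\beta}|t|^{-3/2}\big).
\end{equation}
The first bound is clear from \eqref{scales}. For the second, recall that the
free propagator on $\R^3$ has a kernel of size $|t|^{-3/2}$. Placed between two
translates of $w$, it has Hilbert--Schmidt norm $\lesssim|t|^{-3/2}\|w\|^2$. If
$P=Q=\{1,2\}$, apply this in the variable $x_1-x_2$. If $P=\{1,2\}$ and
$Q=\{1,3\}$, each $e^{it\Delta_{x_j}}$ with $j\ge2$ commutes with $w_P$ or with
$w_Q$, and can be discarded. Then apply the bound in $x_1$, with the other
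variables fixed.

The integral over $t\in\R$ of the right side of \eqref{disp} does not depend on
$N$. For $P=Q$, Young's inequality and the $TT^*$ argument give the following
dual estimates, in which $w_P(t)=e^{-it\Delta}w_Pe^{it\Delta}$:
\begin{equation}\label{kato}
\|w_P(t)\psi_0\|_{L^2_tL^2}\lesssim\|\psi_0\|,\qquad
\Big\|\int w_P(s)G(s)\,ds\Big\|\lesssim\|G\|_{L^2_tL^2}.
\end{equation}
Next, for all $P$ and $Q$,
\begin{equation}\label{retarded}
\Big\|\int_0^tw_P(t)w_Q(s)G(s)\,ds\Big\|_{L^2_tL^2}\lesssim\|G\|_{L^2_tL^2}.
\end{equation}
If the pairs meet, this is \eqref{disp} and Young's inequality. If they are
disjoint, $w_P(t)$ and $w_Q(s)$ act on different variables and commute. By the
second estimate in \eqref{kato} and then the first, the square of the left side is
\[
\lesssim\iint\|w_P(t)G(s)\|^2\,dsdt\lesssim\int\|G(s)\|^2ds .
\]
Now write Duhamel's formula for $e^{-it\Delta}\psi$. The sources $w_Qg$ are
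covered by \eqref{kato} and \eqref{retarded}, with $G(s)=e^{-is\Delta}g(s)$. The
data and the source $f+g\in L^1_tL^2$ are covered by \eqref{kato} and Minkowski's
inequality.
\end{proof}

For a kernel $G$ on $\R^3\times\R^3$, put $G_z(x)=G(x,x-z)$ and
\[
|G|_p=\big\|\,\|G_z\|_{H^2(\R^3)}\big\|_{L^p(dz)} .
\]
These norms are invariant under transposition and conjugation. If $m$ is a
multiplication operator, we set $|m+G|_1=\|m\|_{H^2}+|G|_1$. Note that
\[
|G|_2=\|DG\|,\qquad D=1-\nabla_{x+y}\cdot\nabla_{x+y},
\]
and that $D$ commutes with $\Delta_x$, $\Delta_y$ and functions of $x-y$.

\begin{lemma}\label{algebra}
The following estimates hold:
\begin{gather}
|GG'|_2+|G'G|_2\lesssim|G|_1|G'|_2,\qquad
|GG'|_\infty\lesssim|G|_2|G'|_2,\label{young}\\
\|Gf\|_{H^2}\lesssim|G|_1\|f\|_{H^2},\qquad\|G\|_{\op}\lesssim|G|_1,\label{action}\\
|f\otimes g|_\infty\lesssim\|f\|_{H^2}\|g\|_{H^2},\qquad
|F(G)|_1\lesssim N^{-1}|G|_\infty,\label{Fbound}\\
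|w\cdot G|_1\lesssim N^{-\beta/2}|G|_2,\qquad
|w\cdot G|_2\lesssim N^{-\beta/2}|G|_\infty.\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
The space $H^2(\R^3)$ is a translation invariant algebra contained in
$L^\infty$. We have $(f\otimes g)_z=f\,g(\cdot-z)$, $\rho_G=G_0$, and
\[
(GG')_z(x)=\int G_y(x)\,G'_{z-y}(x-y)\,dy,\qquad
Gf(x)=\int G_y(x)f(x-y)\,dy .
\]
The claims follow from Young's and H\"older's inequalities in $z$, together with
\eqref{scales}.
\end{proof}

\begin{lemma}\label{lyap}
Let $c$ and $X$ be bounded operators with $c=c^*\ge1$. Then
$\|X\|\le\frac12\|cX+Xc\|$, and the same holds for the operator norm.
\end{lemma}

\begin{proof}
Use $X=\int_0^\infty e^{-sc}(cX+Xc)e^{-sc}\,ds$.
\end{proof}

\section{The non-linear equations}\label{nonlinear}

We begin by checking that \eqref{data} implies
\begin{equation}\label{data2}
|\alpha(0)|_2+|\gamma(0)|_2\lesssim1 .
\end{equation}
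Let $\partial$, $\partial'$ be components of $\nabla_{x+y}$. They act on
operators as commutators, so they obey the Leibniz rule for compositions. Hence,
at $t=0$, the kernels $\gamma=u\bar u$, $\partial\gamma$ and
$\partial'\partial\gamma$ are bounded in $L^2$. From $c^2=1+\gamma$ we get
$\|c\|_{\op}\lesssim1$ and
\begin{align*}
c(\partial c)+(\partial c)c&=\partial\gamma,\\
c(\partial'\partial c)+(\partial'\partial c)c
&=\partial'\partial\gamma-(\partial c)(\partial'c)-(\partial'c)(\partial c).
\end{align*}
Lemma \ref{lyap} bounds $\partial c$, and then $\partial'\partial c$, in $L^2$.
The Leibniz rule for $\alpha=cu$ gives \eqref{data2}.

\begin{theorem}\label{NL}
There are $T_0\in(0,1]$ and $N_0$, depending only on $v$, $\beta$ and $C_0$, such
that for $N\ge N_0$ and $0\le t\le T_0$
\[
\|\phi\|_{H^2}\lesssim1,\qquad|\gamma|_\infty\lesssim N^\beta,\qquad
\int_0^{T_0}\big(|U|_1+|K|_1+\|\partial_t\phi\|\big)dt\lesssim1 .
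\]
\end{theorem}

\begin{proof}
For $T\le1$, with all norms taken over $[0,T]$, let
\[
Y=Y(T)=\sup_t\|\phi\|_{H^2}
+N^{-\beta/2}\Big(\sup_t|\gamma|_2+\|D\alpha\|_S\Big).
\]
Since $\gamma=\alpha\bar\alpha-\gamma^2$, the estimates \eqref{young} and
\eqref{Fbound} give
\begin{equation}\label{coef1}
|\gamma|_\infty\lesssim N^\beta Y^2,\qquad|F(\gamma)|_1+|U|_1\lesssim Y^2 .
\end{equation}
Write $K=w\cdot g$, where
$g=w\cdot(N^\beta\phi\otimes\phi+\varepsilon^2\alpha)$, and put
$\kappa(t)=N^{-\beta/2}|g(t)|_2$. By \eqref{Fbound} and \eqref{holder},
\[
|K|_1\lesssim\kappa,\qquad
\kappa\lesssim Y^2+\varepsilon^2N^{-\beta/2}\|w\cdot D\alpha\| .
\]
Thus $\|\kappa\|_{L^2_t}\lesssim T^{1/2}Y^2+\varepsilon^2Y$, and
\begin{equation}\label{coef2}
\|\kappa\|_{L^2_t}+\int_0^T\big(|F(\gamma)|_1+|U|_1+|K|_1\big)dt
\lesssim(T^{1/2}+\varepsilon^2)(1+Y)^2 .
\end{equation}

The system \eqref{hfb} can be written as
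\begin{align*}
(i\partial_t+\Delta)\phi&=F(\gamma)\phi+K\bar\phi,\\
(i\partial_t+\Delta_x-\Delta_y)D\gamma
&=D\big([U,\gamma]+K\bar\alpha-\alpha\bar K\big),\\
(i\partial_t+\Delta_x+\Delta_y)D\alpha
&=D\big(U\alpha+\alpha\bar U+K\bar\gamma+\gamma K\big)+w\cdot Dg .
\end{align*}
In the first two equations we use that the free flow is unitary, on $H^2$ and on
$L^2$ respectively. In the third we use Lemma \ref{smoothing} with $n=2$, noting
that $\|J^{-1}w\cdot Dg\|\le N^{\beta/2}\kappa$. Every other term on the right is
a product of one of the coefficients in \eqref{coef2} and one unknown, and is
estimated in $L^1_t$ by \eqref{young} or \eqref{action}. With \eqref{data} and
\eqref{data2}, we obtain
\[
Y(T)\le C_1+C_2(T^{1/2}+\varepsilon^2)\big(1+Y(T)\big)^3,\qquad Y(0)\le C_1 .
\]
Choose $T_0$ and $N_0$ so that $C_2(T_0^{1/2}+\varepsilon^2)(2+C_1)^3<1$ for
$N\ge N_0$. The continuous function $Y$ cannot then take the value $C_1+1$ on
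$[0,T_0]$, so $Y(T_0)\le C_1+1$. The claims follow from \eqref{coef1},
\eqref{coef2} and \eqref{eqphi}.
\end{proof}

For $N<N_0$, Theorem \ref{main} holds because both vectors have norm one. In the
rest of the paper, $N\ge N_0$ and $0\le t\le T_0$.

\section{Estimates for $\sh(k)$}\label{shest}

\begin{theorem}\label{density}
The function $\rho(x)=\gamma(x,x)$ satisfies $\|\rho\|_{L^1}\lesssim1$ and
$\|\rho\|_{L^\infty}\lesssim N^\beta$. Moreover, with $p=c-1$,
\begin{equation}\label{rows}
\|p(x,\cdot)\|^2\le\|u(x,\cdot)\|^2=\rho(x).
\end{equation}
\end{theorem}

\begin{proof}
The $L^\infty$ bound follows from $|\gamma|_\infty\lesssim N^\beta$, and
\eqref{rows} from $uu^*=\gamma=p^2+2p$ and $p\ge0$. By \eqref{identities},
$\|\rho\|_{L^1}=\tr\gamma\le\|\alpha\|^2$. It remains to show that
$\|\alpha\|\lesssim1$.

Let $L=-\Delta_x-\Delta_y+V(x-y)$. Since $V\ge0$, the Trotter formula for
$e^{-sL}$ gives the pointwise bound
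$|(1+L)^{-1}G|\le(1-\Delta_x-\Delta_y)^{-1}|G|$. The kernel $e^{-|x|}/(4\pi|x|)$
of $(1-\Delta_x)^{-1}$ belongs to $L^2(\R^3)$. By Plancherel's theorem and
Young's inequality,
\[
\|(1+L)^{-1}G\|\le\big\|(1-\Delta_x)^{-1}|G|\big\|\lesssim\|G\|_{L^2_yL^1_x}.
\]
For $G=v_N\cdot(f\otimes g)$ the right side is $\lesssim\|f\|_{L^\infty}\|g\|$,
and by symmetry the roles of $f$ and $g$ can be exchanged. So, by Theorem
\ref{NL}, the kernel $\eta=(1+L)^{-1}\big(v_N\cdot(\phi\otimes\phi)\big)$
satisfies
\[
\|\eta\|_{L^\infty_tL^2}+\|\partial_t\eta\|_{L^1_tL^2}\lesssim1 .
\]
Adding $\eta$ to $\alpha$ removes the singular source from \eqref{eqalpha}:
\[
(i\partial_t-L)(\alpha+\eta)
=\eta+i\partial_t\eta+U\alpha+\alpha\bar U+K\bar\gamma+\gamma K .
\]
As $L$ is self-adjoint, this equation and \eqref{eqgamma} give
\[
\|\alpha(t)\|+\|\gamma(t)\|\lesssim
1+\int_0^t\big(\|U\|_{\op}+\|K\|_{\op}\big)\big(\|\alpha\|+\|\gamma\|\big)ds .
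\]
We conclude by \eqref{action}, Theorem \ref{NL} and Gronwall's inequality.
\end{proof}

\section{The reduced Hamiltonian}\label{reduced}

Let $\HH_{red}=\M^*\HH\M-i\M^*\partial_t\M$, so that
\begin{equation}\label{intertwine}
(i\partial_t-\HH)\M\xi=\M(i\partial_t-\HH_{red})\xi .
\end{equation}
The term $\M^*\partial_t\M$ is a polynomial of degree at most two in $a$, $a^*$.
This follows from \eqref{conj} and the formula
$e^{\B}\partial_te^{-\B}=-\int_0^1e^{s\B}(\partial_t\B)e^{-s\B}ds$, together with
its analogue for $\sqrt N\A$. We can therefore write
\[
\HH_{red}=\HH_0+\HH_1+\HH_2+\HH_3+\HH_4,
\]
where $\HH_j$ is symmetric, normally ordered, and homogeneous of degree $j$ in
$a$, $a^*$. In particular $\HH_0(t)$ is a real number. Only the interaction
contributes to degrees three and four. If $\Nor$ denotes normal ordering with
respect to $a$, $a^*$, then
\begin{equation}\label{H34}
\begin{aligned}
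\HH_3&=\sqrt N\int V(x-y)\,\bar\phi(y)\Nor(b_x^*b_yb_x)\,dxdy+\text{adjoint},\\
\HH_4&=\frac12\int V(x-y)\Nor(b_x^*b_y^*b_yb_x)\,dxdy .
\end{aligned}
\end{equation}

\begin{proposition}\label{quadratic}
We have $\HH_1=0$ and $\HH_2=\dG(\omega)$, where $\omega(t)$ is self-adjoint and
$\int_0^{T_0}\|\omega+\Delta\|_{\op}\,dt\lesssim1$.
\end{proposition}

\begin{proof}
Put $\tilde a_x=\M^*a_x\M=\sqrt N\phi(x)+b_x$. Since
$\partial_t\tilde a_x=[\tilde a_x,\M^*\partial_t\M]$,
\begin{equation}\label{comm}
[b_x,\HH_{red}]=-i\partial_t\tilde a_x-\Delta\tilde a_x
+\int V(x-y)\,\tilde a_y^*\tilde a_y\tilde a_x\,dy .
\end{equation}
The commutator $[b_x,\HH_j]$ is normally ordered and homogeneous of degree $j-1$.
We put the right side of \eqref{comm} in normal order and compare degrees.
Writing $\langle\cdot\rangle$ for the vacuum expectation, we have
$\langle b_xb_y\rangle=\alpha(x,y)$ and $\langle b_y^*b_x\rangle=\gamma(x,y)$.
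Wick's theorem gives
\[
b_y^*b_yb_x=\Nor(b_y^*b_yb_x)+\gamma(y,y)b_x+\gamma(x,y)b_y+\alpha(x,y)b_y^* .
\]
The parts of \eqref{comm} of degree zero and one are thus
\begin{align}
[b_x,\HH_1]&=\sqrt N\big(-i\partial_t\phi-\Delta\phi+F(\gamma)\phi+K\bar\phi\big)(x),
\label{deg0}\\
[b_x,\HH_2]&=(-i\partial_tb+hb+Kb^*)_x .\label{deg1}
\end{align}

By \eqref{eqphi}, the right side of \eqref{deg0} vanishes. So $\HH_1$ commutes
with all $b_x$ and $b_x^*$, and hence with their linear combinations $a_x$ and
$a_x^*$. Therefore $\HH_1=0$.

Next write $\HH_2=\dG(\omega)+\frac12\int(\theta\,a_x^*a_y^*+\bar\theta\,a_xa_y)$,
with $\omega$ self-adjoint and $\theta(x,y)$ symmetric. For fixed $N$, the
operators $\theta$ and $\omega+\Delta$ are bounded, since $\phi$ and $k$ are
smooth. Direct evaluation shows that $\langle[b_xb_y,\HH_2]\rangle$ is the kernel
of $c\theta\bar c-u\bar\theta u$. By \eqref{deg1} and the Leibniz rule, it is
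also the kernel of
\[
-i\partial_t\alpha+h\alpha+\alpha\bar h+K\bar\gamma+(1+\gamma)K,
\]
which vanishes by \eqref{eqalpha}. Hence $\theta=\tau\bar\theta\tau$, where
$\tau=c^{-1}u=u\bar c^{-1}$. Since $\tau\tau^*=\gamma(1+\gamma)^{-1}$, we have
$\|\tau\|_{\op}<1$, and so $\theta=0$.

The coefficients of $a$ in \eqref{deg1} now give
$c\omega=-i\partial_tc+hc+K\bar u$. In terms of the self-adjoint operator
$X=\omega-h$, this reads
\begin{equation}\label{Xeq}
cX=\big([h,c]-i\partial_tc\big)+K\bar u .
\end{equation}
The term in parentheses is skew-adjoint, so $cX+Xc=K\bar u+u\bar K$. By Lemma
\ref{lyap} and Theorem \ref{density},
$\|X\|_{\op}\le\|K\|_{\op}\|u\|\lesssim|K|_1$. Since $\omega+\Delta=U+X$,
Theorem \ref{NL} completes the proof.
\end{proof}

\section{Estimates for the error term}\label{error}

We have shown that $\HH_{red}=\HH_0+\dG(\omega)+\RR$, where $\RR=\HH_3+\HH_4$.
In Section \ref{cubic} we prove the fixed time estimate
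\begin{equation}\label{Rbound}
\|J^{-1}\RR\xi\|\lesssim_n\varepsilon\|J\xi\|,\qquad\xi\in\F_{\le n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_0=\Omega$, and define $\xi_j(t)\in\F_{\le4j}$ for $j\ge1$ by
\[
\big(i\partial_t-\dG(\omega)\big)\xi_j=\RR\xi_{j-1},\qquad\xi_j(0)=0 .
\]
These vectors have smooth components. Indeed, by \eqref{H34} and \eqref{Xeq},
$\RR$ and $\omega+\Delta$ preserve every $H^s$ when $N$ is fixed.

Apply Lemma \ref{smoothing} on $[0,t]$ to each component of $\xi_j$, with
$f=\dG(\omega+\Delta)\xi_j$ and $g=J^{-1}\RR\xi_{j-1}$. By \eqref{Rbound},
\[
\|\xi_j\|_{S[0,t]}\lesssim_j\int_0^t\|\omega+\Delta\|_{\op}\|\xi_j\|\,ds
+\varepsilon\|\xi_{j-1}\|_{S[0,T_0]} .
\]
Proposition \ref{quadratic}, Gronwall's inequality and induction give
\begin{equation}\label{iterates}
\|\xi_j\|_{S[0,T_0]}\lesssim_j\varepsilon^j .
\end{equation}

Fix an integer $m\ge2\beta/(1-\beta)$, so that $N^\beta\varepsilon^m\le1$. For
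$\beta<\frac23$ one can take $m=4$. Set
\[
\chi(t)=-\int_0^t\HH_0(s)\,ds,\qquad
\Psi=e^{i\chi}\M(\xi_0+\cdots+\xi_m).
\]
Then $\Psi(0)=\M(0)\Omega$, and \eqref{intertwine} gives
$(i\partial_t-\HH)\Psi=-e^{i\chi}\M\RR\xi_m$. On $\F_{\le4m+4}$ we have
$\|J\|_{\op}\lesssim N^\beta$. Since $e^{-it\HH}$ and $\M$ are unitary,
\eqref{Rbound} and \eqref{iterates} yield
\[
\big\|\Psi(t)-e^{-it\HH}\M(0)\Omega\big\|\le\int_0^{T_0}\|\RR\xi_m\|\,ds
\lesssim N^\beta\varepsilon\|J\xi_m\|_{L^2_tL^2}
\lesssim N^\beta\varepsilon^{m+1}\le\varepsilon .
\]
On the other hand, by \eqref{iterates},
\[
\big\|\Psi(t)-e^{i\chi(t)}\M(t)\Omega\big\|\le\sum_{j=1}^m\|\xi_j(t)\|
\lesssim\varepsilon .
\]
Adding the two estimates proves the theorem.
\end{proof}

\section{Estimates for the cubic and quartic terms}\label{cubic}

Since $J\ge1$, the estimate \eqref{Rbound} follows from the next proposition,
applied on $\F_{\le n+4}$ with $\zeta=J^{-2}\RR\xi$.

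\begin{proposition}
For $\zeta,\xi\in\F_{\le n}$,
\begin{align*}
|\langle\zeta,\HH_3\xi\rangle|&\lesssim_n
\varepsilon\big(\|\zeta\|\,\|J\xi\|+\|J\zeta\|\,\|\xi\|\big),\\
|\langle\zeta,\HH_4\xi\rangle|&\lesssim_n\varepsilon^2\|J\zeta\|\,\|J\xi\| .
\end{align*}
\end{proposition}

\begin{proof}
Let $r=\sqrt\rho$. In the decomposition
\[
b_x=a_x+\int p(x,z)a_z\,dz+\int u(x,z)a_z^*\,dz,
\]
the last two operators and their adjoints have norm $\lesssim_nr(x)$ on
$\F_{\le n+4}$, by \eqref{rows}. Insert this decomposition in \eqref{H34}. In each
normally ordered monomial, any factors $a_x$, $a_y$ can be placed at the far
right, where they act on $\xi$. Any factors $a_x^*$, $a_y^*$ can be placed at the
far left, and their adjoints act on $\zeta$. Each remaining factor contributes
$r(x)$ or $r(y)$. Therefore
\begin{align*}
|\langle\zeta,\Nor(b_x^*b_yb_x)\xi\rangle|&\lesssim_nA_\zeta(x)B_\xi(x,y),\\
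|\langle\zeta,\Nor(b_x^*b_y^*b_yb_x)\xi\rangle|&\lesssim_nB_\zeta(x,y)B_\xi(x,y),
\end{align*}
where
\begin{align*}
A_\xi(x)&=\|a_x\xi\|+r(x)\|\xi\|,\\
B_\xi(x,y)&=\|a_xa_y\xi\|+r(x)A_\xi(y)+r(y)A_\xi(x).
\end{align*}
Since $\int\|a_x\xi\|^2dx\le n\|\xi\|^2$ and $\|\rho\|_{L^1}\lesssim1$, we have
$\int A_\xi^2\,dx\lesssim_n\|\xi\|^2$. Also
\[
\int V(x-y)\|a_xa_y\xi\|^2\,dxdy
=2\varepsilon^2\Big\langle\xi,\sum_Pw_P^2\xi\Big\rangle
\le2\varepsilon^2\|J\xi\|^2,
\]
and $\|V\|_{L^1}\|\rho\|_{L^\infty}\lesssim N^{\beta-1}=\varepsilon^2$ by Theorem
\ref{density}. It follows that
\begin{gather*}
\int V(x-y)A_\zeta(x)^2\,dxdy\lesssim_nN^{-1}\|\zeta\|^2,\\
\int V(x-y)B_\xi(x,y)^2\,dxdy\lesssim_n\varepsilon^2\|J\xi\|^2 .
\end{gather*}
Both claims now follow from \eqref{H34}, the bound $\|\phi\|_{L^\infty}\lesssim1$,
and the Cauchy--Schwarz inequality for the measure $V(x-y)\,dxdy$.
\end{proof}

\end{document}
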